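\documentclass{article}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\def\B{{\cal B}}
\def\L{{\cal L}}
\def\Bt{\tilde{B}}
\def\cd{\cdots}
\def\et#1{\tilde{e}_{#1}}
\def\ft#1{\tilde{f}_{#1}}
\def\geh{\mathfrak{g}}
\def\GG{\mathbb{G}}
\def\VV{\mathbb{V}}
\def\DD{\mathbb{D}}
\def\La{\Lambda}
\def\la{\lambda}
\def\ol#1{\overline{#1}}
\def\ot{\otimes}
\def\Q{{\bf Q}}
\def\Z{{\bf Z}}
\def\veps{\varepsilon}
\def\vphi{\varphi}
\def\wt{\mathop{\rm wt}}
\def\hgt{\mathop{\rm ht}}
\def\bb{(\bar{\ }\ot\bar{\ })}
\def\Proof{\noindent{\sl Proof.}\quad}
\def\qed{~\rule{1mm}{2.5mm}\medskip}

\begin{document}

\title{Global Bases for Demazure Modules of\\ Classical Affine Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
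\maketitle

\begin{abstract}
\noindent
Kuniba, Misra, Okado, Takagi and Uchiyama found that certain affine Demazure
crystals have a tensor product structure. We lift this structure from $q=0$ to
all $q$. For the seven classical affine types, any highest weight and any
perfect Kirillov-Reshetikhin modules of the same level, we construct a family
of modules over $\Z[q^{\pm1}][z_1,\ldots,z_L]$ with a distinguished base. Its
generic member is a tensor product, its member at $z=0$ is the highest weight
module with its global base, and at $q=0$ it gives the path realization. The
Demazure modules in question deform to tensor products inside this family.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

An integrable highest weight module $V(\la)$ over the quantized enveloping
algebra $U$ of a symmetrizable Kac-Moody algebra $\geh$ has a crystal $\B(\la)$
and a global base $\{G_\la(b)\mid b\in\B(\la)\}$ \cite{K1}. The crystal
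describes the module at $q=0$. The global base spans a form $V(\la)_A$ over
$A=\Z[q,q^{-1}]$, stable under the algebra $U_A$ of divided powers, and so
describes the module at every $q$. Both are compatible with Demazure modules.
For $w$ in the Weyl group $W$, the module $V_w(\la)=U^+u_{w\la}$ is spanned by
the $G_\la(b)$ with $b$ in a subset $\B_w(\la)$ of the crystal \cite{K2}.

From now on $\geh$ is affine. We call it {\em classical} if it has at least
three simple roots and is of type $A^{(1)}_n$, $B^{(1)}_n$, $C^{(1)}_n$,
$D^{(1)}_n$, $A^{(2)}_{2n-1}$, $A^{(2)}_{2n}$ or $D^{(2)}_{n+1}$. A perfect
crystal $B$ of the same level $l$ as $\la$ gives isomorphisms
$\B(\la)\simeq\B(\la_j)\ot B^{\ot j}$ for suitable weights $\la_j$
\cite{KMN1}. Kuniba, Misra, Okado, Takagi and Uchiyama \cite{KMOTU} took
$\la=l\La_0$ and a standard $B$ in each classical type. Using the criterion of
\cite{KMOU}, they exhibited a chain $w^{(0)}\prec w^{(1)}\prec\cd$ with
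\begin{equation}\label{eq:intro}
\B_{w^{(k)}}(\la)\simeq u_{\la_j}\ot B^{(j)}_a\ot B^{\ot(j-1)},
\end{equation}
where $j$ and the subset $B^{(j)}_a\subset B$ depend on $k$.

Their crystals $B$ come from Kirillov-Reshetikhin (KR) modules, and later work
went in two directions. At $q=0$, tensor products of perfect KR crystals of
equal level were identified with Demazure crystals in \cite{FSS,ST}. Naoi
\cite{N} allowed unequal levels, and Lenart and Scrimshaw \cite{LS} dropped
perfectness. At $q=1$ and in characteristic zero, Fourier and Littelmann
\cite{FL1,FL2} factored the corresponding Demazure modules and showed that they
are fusion products in the sense of \cite{FeL}. Dumanski, Feigin and Finkelberg
\cite{DFF} placed them in flat families. For general $q$, the closest result we
know is Kashiwara's \cite{K5}. He constructed a homomorphism
$U(u_\la\ot u_\xi)\to V(\la+\xi)$ for extremal weight modules, compatible with
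global bases, and applied it to fundamental modules at level one.

Our aim is to show that (\ref{eq:intro}), and the path realization itself, are
the values at $q=0$ of statements about modules and their global bases. We write
$V_z$ for the module $V$ with spectral parameter $z$, and $z^m$ for a Laurent
monomial in $z=(z_1,\ldots,z_L)$.

\begin{theorem}\label{th:main}
Let $\geh$ be classical and $\la$ any dominant integral weight of level
$l\ge1$. Let $V_1,\ldots,V_L$ be KR modules whose crystals $B_1,\ldots,B_L$ are
perfect of level $l$, and identify $\B(\la)$ with
$\B(\mu)\ot B_1\ot\cd\ot B_L$ for the appropriate $\mu$. Each $V_k$ has a
global base, defined up to signs, and there are vectors
\[
\GG(b)\in V(\mu)_A\ot V_{1,A}[z_1^{\pm1}]\ot\cd\ot V_{L,A}[z_L^{\pm1}]
\qquad(b\in\B(\la)),
\]
canonical up to one common factor $\pm z^m$, with the following properties.
\begin{description}
\item[(1)] In the product of the global bases, $\GG(b)$ has coefficients in
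$\Z[q][z^{\pm1}]$. If $b=b_0\ot\cd\ot b_L$, its value at $q=0$ is
$\pm z^{m(b)}G_\mu(b_0)\ot G(b_1)\ot\cd\ot G(b_L)$.
\item[(2)] For $E\in U_A$ there are polynomials
$C^E_{bb'}\in A[z_1,\ldots,z_L]$ such that
\[
E\,\GG(b)=\sum_{b'}C^E_{bb'}(z)\,\GG(b'),\qquad
E\,G_\la(b)=\sum_{b'}C^E_{bb'}(0)\,G_\la(b').
\]
\item[(3)] These polynomials do not change when the pairs $(V_k,z_k)$ are
permuted. Setting $z_k=0$ gives the polynomials for the same $\la$ and the list
with $V_k$ omitted.
\item[(4)] For every $w\in W$, the $\GG(b)$ with $b_0\in\B_w(\mu)$ lie in
$V_w(\mu)\ot V_{1,z_1}\ot\cd\ot V_{L,z_L}$. They form a base of it at
$z=(1,\ldots,1)$ over $\Q(q)$. They also do so for generic $z$ when $q$ is
specialized to any nonzero element of any field.
\item[(5)] Conversely, let $\Sigma\subset\B(\la)$ be finite. If the $A[z]$-span
of $\{\GG(b)\mid b\in\Sigma\}$ is stable under $U^+_A$, then
$\Sigma=S\ot B_1\ot\cd\ot B_L$ for some $S\subset\B(\mu)$.
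\end{description}
\end{theorem}

For the chain of \cite{KMOTU} this reads as follows. Let $V$ be the KR module
with crystal $B$, and let $V^{(j)}_a\subset V(\la_{j-1})$ be the Demazure module
with crystal $u_{\la_j}\ot B^{(j)}_a$.

\begin{corollary}\label{cor:main}
The vectors $\GG(b)$, $b\in\B_{w^{(k)}}(l\La_0)$, form an
$A[z_1,\ldots,z_{j-1}]$-base of a $U_A^+$-module. Its generic fibre is
$V^{(j)}_a\ot V_{z_1}\ot\cd\ot V_{z_{j-1}}$. Its fibre at $z=0$ is
$V_{w^{(k)}}(l\La_0)_A$, with $\GG(b)$ going to $G_{l\La_0}(b)$. At $q=0$ these
vectors give the bijection (\ref{eq:intro}).
\end{corollary}

The known crystal isomorphisms are an input to the proof, and we do not reprove
them. We do prove that classical KR modules have global bases, since this is
needed and we know no published proof.

The smallest example has $\geh=A^{(1)}_1$, where Theorem \ref{th:general} below
applies. Take $\la=\mu=\La_0$ and two copies of the module with $e_1v_-=v_+$,
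$e_0v_+=zv_-$. Abbreviate $u_{\La_0}\ot v_\epsilon\ot v_{\epsilon'}$ to
$v_{\epsilon\epsilon'}$. The four vectors attached to $\B_{r_1r_0}(\La_0)$ are
\[
g_0=z_2v_{+-}+qz_1v_{-+},\quad g_1=v_{++},\quad
g_2=v_{-+}+qv_{+-},\quad g_3=v_{--}.
\]
They are a base of $V_{z_1}\ot V_{z_2}$ unless $z_2=q^2z_1$, and
\[
\begin{array}{llll}
e_0g_0=[2]z_1z_2g_3,&e_0g_1=g_0,&e_0g_2=(z_1+z_2)g_3,&e_0g_3=0,\\
e_1g_0=(z_1+z_2)g_1,&e_1g_1=0,&e_1g_2=[2]g_1,&e_1g_3=g_2.
\end{array}
\]
At $z=0$ this is the action on the global base $u$, $f_0u$, $f_1f_0u$,
$f_1^{(2)}f_0u$ of $V_{r_1r_0}(\La_0)$.

Section 1 collects facts on global bases and gives a criterion for their
existence. Section 2 treats tensor products of KR modules. In section 3 we prove
(1)--(5) for any affine $\geh$, under two conditions (S) and (G) on the factors.
Section 4 verifies the conditions in the classical types. The last section
states what remains unproved.

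\section{Crystals and global bases}

Up to the end of section \ref{subsec:converse}, $\geh$ is an arbitrary affine
Lie algebra.

\subsection{Based modules}
The index set $I\ni0$ is labelled as in \cite{Kac}. Put $I_0=I\setminus\{0\}$
and let $W_0$ be generated by the reflections $r_i$, $i\in I_0$. Let $P$ be the
weight lattice and $\delta$ the null root (half of it for $A^{(2)}_{2n}$).
{\em Classical weights} are taken modulo $\delta$. We normalize
$(\alpha_i,\alpha_i)\in2\Z_{>0}$, and fix a linear map $\hgt:P\to\Z$ which is
positive on the simple roots. The ground field is $K=\Q(q)$, and $A_0$ is its
local ring at $q=0$. The coproduct is
\[
\Delta(e_i)=e_i\ot t_i^{-1}+1\ot e_i,\qquad
\Delta(f_i)=f_i\ot1+t_i\ot f_i,
\]
so that $E(u_\mu\ot y)=u_\mu\ot Ey$ for $E\in U^+$.

A {\em crystal pseudobase} $(\L,\Bt)$ of an integrable module $Y$ is defined
like a crystal base, except that $\Bt$ is the union of a base of $\L/q\L$ and
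its negative \cite{KMN2}. The crystal is $\Bt/\pm1$. Sums and bases indexed by
$\Bt$ use one element of each pair $\pm b$. The {\em leading term} of $y\ne0$ is
the residue of $q^ay$, where $q^ay\in\L\setminus q\L$.

Suppose we also have a $U_A$-submodule $Y_A$ spanned by weight vectors, and a
bar involution of $KY_A$ preserving $Y_A$. A {\em lift} of $b\in\Bt$ is a bar
invariant weight vector in $Y_A\cap\L$ with residue $b$. We call $Y$ {\em based}
if $Y=KY_A$ and there are lifts $G(b)=-G(-b)$ forming an $A$-base of $Y_A$, the
{\em global base}. They are then an $A_0$-base of $\L$, and we have
\begin{description}
\item[(U)] no nonzero bar invariant vector of $Y_A$ lies in $q\L$.
\end{description}
In particular lifts are unique. The next lemma is the $\mathfrak{sl}_2$ step in
the construction of \cite{K1}.

\begin{lemma}\label{lem:sl2}
Assume that leading terms of vectors of $Y_A$ have integer coefficients. Let
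$b\in\Bt$, let $n=\veps_i(b)$, and let $g$ be a lift of $\et{i}^nb$. Suppose
that each $c$ with $\wt c=\wt b$ and $\veps_i(c)>n$ has a lift
$g_c\in f_i^{n+1}Y$. Then $b$ has a lift $f_i^{(n)}g-\sum a_cg_c$ with
$a_c\in A$.
\end{lemma}

\Proof
Write $g=g_0+f_ig_1$ with $e_ig_0=0$. Then $y_0=f_i^{(n)}g_0$ lies in $\L$ and
has residue $b$. Start from $y=f_i^{(n)}g$, so that $y-y_0\in f_i^{n+1}Y$. If
$y-y_0\notin q\L$, then $q^a(y-y_0)$ has a nonzero residue $\sum n_cc$ for some
$a\ge0$. Only $c$ with $\veps_i(c)>n$ occur. The $n_c$ are coefficients of the
leading term of $y$, hence integers. Subtract $(q^a+q^{-a})\sum n_cg_c$ from
$y$, or $\sum n_cg_c$ if $a=0$. This lowers $a$, so after finitely many steps
$y-y_0\in q\L$.
\qed

If $Y$ is based and $\veps_i$ is bounded, descending induction on
$n=\veps_i(b)$ gives
\begin{equation}\label{eq:sl2}
f_i^{(n)}G(\et{i}^nb)=G(b)+\sum_{\veps_i(c)>n}a_cG(c)\quad(a_c\in A),
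\qquad G(b)\in f_i^nY.
\end{equation}

Let $\Theta=1+\sum_{\beta>0}\Theta_\beta$, with
$\Theta_\beta\in U^+_\beta\ot U^-_{-\beta}$, be the quasi-$R$-matrix. On a tensor
product of modules with bar involutions, completed if necessary,
$\Theta\circ\bb$ intertwines $E$ with $\ol{E}$. The following construction is
due to Lusztig (\cite[27.3]{Lu}, see also \cite[\S2]{K5}).

\begin{lemma}\label{lem:tensor}
If $Y$ is based, so is $N=V(\mu)\ot Y$, for the product pseudobase and $A$-form.
Its bar involution $\Theta\circ\bb$ is the only one with
$\ol{u_\mu\ot y}=u_\mu\ot\ol{y}$. For $w\in W$, the $G(b\ot c)$ with
$b\in\B_w(\mu)$ form a base of $V_w(\mu)_A\ot Y_A$.
\end{lemma}

\Proof
The subspace $u_\mu\ot Y_A$ generates $N_A$ over $U_A$. Hence the map is unique,
is an involution, and preserves $N_A$. It preserves $V_w(\mu)\ot Y$. On the
vectors $G_\mu(b)\ot G(c)$ it is unitriangular with respect to the height of
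$b$, which is bounded above. Now apply \cite[Lemma 24.2.1]{Lu}.
\qed

If $\veps_i$ is bounded on $Y$, it is bounded on each $V_w(\mu)\ot Y$ with
$r_iw\prec w$. These subspaces are stable under $e_i,f_i$ and contain every
global base vector. So (\ref{eq:sl2}), and descending induction on $\veps_i$,
remain available in $N$.

\subsection{Highest weight quotients}
An element of $\Bt$ is {\em highest} if all $\et{i}$ kill it. In this subsection
$N$ is an integrable module with a crystal pseudobase in which every element can
be raised to a highest one by the $\et{i}$.

\begin{lemma}\label{lem:pi}
Let $c_0$ be highest of weight $\la$. Let $\phi:N_\la\to\Q((q))$ be a $K$-linear
form which kills all $f_iN_{\la+\alpha_i}$, maps $\L_\la$ into $\Q[[q]]$, and
reduces at $q=0$ to the coefficient of $c_0$. There is a unique homomorphism
$\pi:N\to\Q((q))\ot V(\la)$ with $\pi(y)=\phi(y)u_\la$ on $N_\la$. It preserves
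crystal lattices. Its reduction $\pi_0$ at $q=0$ maps the connected component of
$c_0$ in $\Bt$ isomorphically onto $\B(\la)$, and kills the components
containing neither $c_0$ nor $-c_0$.
\end{lemma}

\Proof
The form $\phi$ defines a homomorphism to the dual Verma module, whose largest
integrable submodule is $V(\la)$. This gives $\pi$, which commutes with
$\et{i},\ft{i}$. Suppose that $\pi(y)$ has a pole for some weight vector
$y\in\L$. A word $\tilde E$ in the $\et{i}$ takes the leading term of $\pi(y)$
to a nonzero multiple of $u_\la$. Then $\phi(\tilde Ey)$ has a pole, which is
impossible.

If $c'\ne\pm c_0$ is highest, then $\pi_0(c')$ is killed by all $\et{i}$ and has
no $u_\la$ component, so it is zero. Hence $\pi_0$ kills every element that can
be raised to such a $c'$. It sends the elements that can be raised to $\pm c_0$
into $\pm\B(\la)$. Therefore $\Bt\cap\pi_0^{-1}(\B(\la))$ is the connected
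component of $c_0$, and $c_0$ is its only highest element. It maps onto
$\B(\la)$. Two of its elements with the same image are raised to $c_0$ by the
same word, so they are equal.
\qed

Now let $N=V(\mu)\ot Y$, where $Y$ is based and all $\veps_i$ are bounded on
$Y$. The $G(c)$ with $\veps_i(c)>0$ lie in $f_iN$ by (\ref{eq:sl2}). They span
it, since leading terms of vectors of $f_iN$ involve only such $c$. So the
coefficient of $G(c_0)$ is a form $\phi$ as in Lemma \ref{lem:pi}. We get
$\pi_{c_0}:N\to V(\la)$, which commutes with the bar involutions by uniqueness.
Write $h(c)$ for the height of the weight of the highest element in the
component of $c$. The next statement is an analogue of \cite[27.1]{Lu} for
modules whose weights are not bounded above. Related filtrations, without bases,
were studied in \cite{CG}.

\begin{proposition}\label{prop:filt}
Let $h(c)\ge h(c_0)$. Then $\pi_{c_0}G(c)=\pm G_\la(b)$ if $\pm c$ lies in the
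component of $c_0$ and corresponds to $b\in\B(\la)$, and $\pi_{c_0}G(c)=0$
otherwise. The span $N^{\ge h}$ of the $G(c)$ with $h(c)\ge h$ is a submodule.
\end{proposition}

\Proof
We treat all pairs $(c_0,c)$ together, by induction on $d=h(c_0)-\hgt(\wt c)$.
If $d\le0$, then either $\wt c=\la$ or $\wt c$ is not a weight of $V(\la)$, and
the claim is clear.

Let $d>0$. Then $c$ is not highest. Write (\ref{eq:sl2}) for $c$ and an $i$ with
$n=\veps_i(c)>0$. We claim that each $c'$ on its right hand side has
$h(c')\ge h(c_0)$. Otherwise choose one with $h(c')$ minimal, and let $c_0'$ be
the highest element of its component. The induction hypothesis applies to $c_0'$
and every term of (\ref{eq:sl2}). It says that $\pi_{c_0'}$ kills the left hand
side but not the right, a contradiction.

The induction hypothesis for $\et{i}^nc$ and descending induction on $\veps_i$
now show that $\pi_{c_0}G(c)\in V(\la)_A$. This vector is bar invariant and lies
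in the crystal lattice. By (U) it is determined by its residue, which Lemma
\ref{lem:pi} gives. Finally, the first assertion shows that $N^{\ge h}$ is the
intersection of the kernels of the $\pi_{c_0}$ with $h(c_0)<h$.
\qed

\subsection{KR modules}
For a finite dimensional module $V$, the module $V_a$ is obtained by multiplying
$e_0$ by $a$ and $f_0$ by $a^{-1}$. Taking for $a$ an indeterminate $z$ of weight
$\delta$ gives the $U$-module $V[z^{\pm1}]$.

The fundamental module $W(\varpi_r)$, $r\in I_0$, has a global base \cite{K4}.
The KR module $V=W^{r,s}$ is the irreducible submodule of
\begin{equation}\label{eq:fusion}
W(\varpi_r)_{p^{1-s}}\ot W(\varpi_r)_{p^{3-s}}\ot\cd\ot W(\varpi_r)_{p^{s-1}}
\end{equation}
generated by $v$, the tensor power of the global base vector of lowest classical
weight \cite[\S3]{OS}. Here $p$ is a power of $q$ whose value will not matter.
Let $\xi$ be the weight of $v$ and $V_A=U_Av$. By (\ref{eq:fusion}), $V_A$ is
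finitely generated over $A$, and its weight $\xi$ part is $Av$.

For two level zero modules with bar involutions and lowest weights $\xi,\xi'$,
the formulas for $\Delta$ show that
\begin{equation}\label{eq:flip}
y\ot y'\mapsto q^{(\xi,\xi')-(\wt y,\wt y')}\,\ol{y'}\ot\ol{y}
\end{equation}
intertwines $E$ with $\ol{E}$. The analogous map reversing $s$ factors takes
(\ref{eq:fusion}) to itself, because $q\mapsto q^{-1}$ reverses the list of
parameters. So $V$ has a bar involution fixing $v$. We extend it to
$V[z^{\pm1}]$ by $\ol{z}=z$. Our two conditions on $V$ are as follows.
\begin{description}
\item[(S)] $V$ has a crystal pseudobase whose crystal $B$ is simple. We scale it
so that it contains the residue of $v$, again written $v$.
\item[(G)] $V[z^{\pm1}]$, with the form $V_A[z^{\pm1}]$, is based.
\end{description}
Here {\em simple} means that the weights lie in the convex hull of $W\xi$, that
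$\xi$ has multiplicity one, and that every extremal element has weight in
$W\xi$. Tensor products of simple crystals are simple \cite{AK}. The argument
for part (1) below is also taken from \cite{AK}.

\begin{lemma}\label{lem:simple}
{\rm(1)} In a simple crystal, any element is taken to any given extremal element
by a sequence of operators $\et{i}^{\max}$.
{\rm(2)} Under (S), we have $V_A=U^+_Av$.
\end{lemma}

\Proof
For a classical weight $\nu$ of level zero we have
\begin{equation}\label{eq:norm}
|\nu+m\alpha_i|^2-|\nu|^2=m\,(m+\langle\nu,h_i\rangle)\,|\alpha_i|^2 .
\end{equation}
So $\et{i}^{\max}$ raises the squared norm of the weight of $c$ by
$\veps_i(c)\vphi_i(c)|\alpha_i|^2$. Among the elements reachable from a given
one, let $F$ be the set of those of largest norm. On $F$ we have
$\veps_i\vphi_i=0$, and the reflection $r_i$ takes $c\in F$ into $F$ when
$\langle\wt c,h_i\rangle\le0$. Hence $\sum_{c\in F}\langle\wt c,h_i\rangle\ge0$
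for all $i$. The level is zero, so equality holds and $F$ is $W$-stable. Thus
$F$ is the orbit of extremal elements, which proves (1).

Let $\eta\in W\xi$ and $m=-\langle\eta,h_i\rangle\ge0$. Then $e_i^{(m)}$ maps
$V_{A,\eta}$ onto $V_{A,r_i\eta}$, with inverse $f_i^{(m)}$. By (1), the module
$U_A^+V_{A,\eta}$ does not depend on $\eta\in W\xi$. For each $i$ we can choose
$\eta$ with $f_iV_\eta=0$, so this module is stable under all $f_i^{(n)}$.
\qed

\subsection{Criterion}\label{subsec:crit}
Let $V_1,\ldots,V_L$ satisfy (S), with lowest vectors $v_k$. Put
\[
Y=V_1[z_1^{\pm1}]\ot\cd\ot V_L[z_L^{\pm1}],\quad v=v_1\ot\cd\ot v_L,\quad
\VV_A=U_A[z^{\pm1}]\,v,\quad\VV=K\VV_A .
\]
Let $(\L,\Bt)$ be the product pseudobase of $Y$, and $\xi$ the classical weight
of $v$. The corresponding weight space of $Y$ is $K[z^{\pm1}]v$. Lemma
\ref{lem:simple} gives the following rule.
\begin{description}
\item[(R)] For $b\in\Bt$ there is a word $\tilde E$ in the $\et{i}$ with
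$\tilde Eb=\pm z^mv$. For $y\in\L$, the coefficient of $b$ in the residue of $y$
is the coefficient of $\tilde Eb$ in the residue of $\tilde Ey$.
\end{description}

\begin{proposition}\label{prop:crit}
Suppose that $\VV$ has a bar involution fixing all $z^mv$, and that (U) holds
for $\VV_A$. Then $\VV$ is based, with lattice $\VV\cap\L$ and the same set
$\Bt$ as $Y$.
\end{proposition}

\Proof
The $q$-binomial coefficients are units of $A'=K\cap\Z((q))$. Hence $A'\VV_A$ is
stable under the decomposition into $i$-strings, and so under $\et{i}$. Its part
of classical weight $\xi$ is $A'[z^{\pm1}]v$. By (R), leading terms of vectors
of $\VV_A$ have integer coefficients.

We show that every $b$ has a lift, by descending induction on the norm of its
classical weight. The elements $\pm z^mv$ have lifts, and $\et{i}^{\max}$ does
not lower the norm. By Lemma \ref{lem:simple} it is enough to lift $b$ when
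$\et{i}^{\max}b$ and all elements of norm larger than that of $b$ have lifts. If
$\wt c=\wt b$ and $\veps_i(c)>\veps_i(b)$, then $\et{i}^{\max}c$ has larger norm
by (\ref{eq:norm}). So Lemma \ref{lem:sl2}, applied in descending order of
$\veps_i$, lifts all these $c$ and then $b$.

Choose lifts $G(b)$. Let $y\in\VV_A$ be a bar invariant weight vector.
Subtracting bar invariant $A$-multiples of the $G(b)$ as in Lemma \ref{lem:sl2},
we move $y$ into $q\L$, where it vanishes by (U). Such $y$ span $\VV_A$, hence
so do the $G(b)$. They are independent because their residues are.
\qed

\section{Tensor products of KR modules}

In this section $V_1,\ldots,V_L$ satisfy (S) and (G), and we show that $\VV$ is
based. For good modules this is a theorem of Kashiwara \cite[\S8]{K4}. We give a
proof because our bases carry signs, and because Lemma \ref{lem:lead} is needed
again in section 3.

\subsection{The bar involution}
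Let $\VV'$ be the module attached to $V_2,\ldots,V_L$, with $\VV'=K$ if $L=1$.
By induction on $L$ we may assume that it is based. For a dominant weight $\mu$,
possibly zero, put
\[
N_1=V(\mu)\ot V_1[z_1^{\pm1}],\qquad N=V(\mu)\ot\VV\subset N_1\ot\VV'.
\]
We complete $N_1\ot\VV'$ by allowing infinite sums in which the height in $N_1$
tends to $+\infty$.

\begin{lemma}\label{lem:bar}
There is a series $\gamma\in1+z_1K[z_2^{\pm1},\ldots,z_L^{\pm1}][[z_1]]$ such
that the map $\psi=\gamma\,\Theta\circ\bb$ on $N_1\ot\VV'$ restricts to a bar
involution of $N$. For $\mu=0$ it fixes all $z^mv$. In general
$\psi(u_\mu\ot y)=u_\mu\ot\psi(y)$ for $y\in\VV$.
\end{lemma}

\Proof
Let $\mu=0$. Each $\Theta_\beta v$ lies in $K[z^{\pm1}]v$. It vanishes unless
$\beta=k\delta$ with $k>0$, and then has degree $k$ in $z_1$. So
$\Theta v=\gamma^{-1}v$ with $\gamma$ as stated, and
$\psi(Ez^mv)=\ol{E}z^mv$ for all $E\in U$. For general $\mu$ the last formula
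holds because $\Theta$ acts on $N_1$ through $U^+$. Since $u_\mu\ot\VV$
generates $N$, the lemma follows.
\qed

\begin{lemma}\label{lem:lead}
Let $Z\subset N_1$ be spanned by global base vectors and stable under $U^+$ and
$z_1$. Let $y=\sum a_{cc'}G(c)\ot G(c')\in N$ be fixed by $\psi$. Among the
nonzero terms with $G(c)\notin Z$, those with $\hgt(\wt c)$ minimal have bar
invariant coefficients.
\end{lemma}

\Proof
Each term of $\gamma\Theta-1$ acts on $N_1$ by an element of $U^+[z_1]$ of
positive height. So it preserves $Z$ and contributes nothing to the terms in
question.
\qed

\subsection{The global base}

\begin{proposition}\label{prop:V}
\begin{description}
\item[(1)] $\VV$ is based.
\item[(2)] Permuting the pairs $(V_k,z_k)$ changes $\VV$ by a
$U[z^{\pm1}]$-linear isomorphism which preserves $v$ and the global base.
\item[(3)] Let $D(z)$ be the determinant of the $G(b_1\ot\cd\ot b_L)$ with
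respect to the $G(b_1)\ot\cd\ot G(b_L)$, where $b_k$ runs over representatives
of $B_k$. Then $D\in1+q\Z[q][z^{\pm1}]$, and $D$ stays nonzero under every
homomorphism from $A$ to a field.
\end{description}
\end{proposition}

\Proof
Use Lemma \ref{lem:lead} with $\mu=0$ and $Z=0$. A vector of $\VV_A\cap q\L$ has
coefficients in $q\Z[q]$, and no nonzero element of $q\Z[q]$ is bar invariant.
So (U) holds, and Proposition \ref{prop:crit} gives (1).

For two factors, the composite of $\psi$ and (\ref{eq:flip}) is a
$U[z^{\pm1}]$-linear isomorphism preserving $v$. Tensoring it with identities
and composing, we get one for every permutation. It preserves the $A$-forms and
bar involutions, which are defined in terms of $v$. By (R), a weight vector $y$
lies in $\L$ if and only if $\tilde Ey\in A_0[z^{\pm1}]v$ for every word
$\tilde E$ which takes it to classical weight $\xi$. So the lattices are
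preserved. So are the sets $\Bt$, which the $\ft{i}$ generate from the
$\pm z^mv$. Uniqueness of lifts gives (2).

Lemma \ref{lem:lead} also shows that $G(c\ot c')-G(c)\ot G(c')$ involves only
first factors of greater height than $c$. Conjugate the matrix of the
$G(c\ot c')$ with respect to the $G(c)\ot G(c')$ by the diagonal matrix with
entries $z_1^{\hgt(\wt c)/\hgt(\delta)}$. It becomes the identity plus positive
powers of $z_1$. Its determinant therefore lies in
$1+z_1A[z_1,z_2^{\pm1},\ldots,z_L^{\pm1}]$, and stays nonzero over every field.
Now $D$ is the product of this determinant and a power of the one for $\VV'$.
The congruence modulo $q$ is clear, so (3) follows by induction.
\qed

\section{Demazure modules}

\begin{theorem}\label{th:general}
Let $\geh$ be any affine Lie algebra. Suppose that $V_1,\ldots,V_L$ satisfy (S)
and (G), and that their crystals are perfect of level $l$. Then the conclusions
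of Theorem \ref{th:main} hold for every dominant integral $\la$ of level $l$.
\end{theorem}

We prove this in the next two subsections, and then draw the consequences.

\subsection{Construction of the family}
The module $N=V(\mu)\ot\VV$ is based by Proposition \ref{prop:V} and Lemma
\ref{lem:tensor}, and its bar involution is $\psi$. Forgetting signs and powers
of $z$ maps its set $\Bt$ onto $\B(\la)$. So every element can be raised to a
highest one, and the highest elements are the $\pm z^mc_0$ for one of them,
$c_0$. By Lemma \ref{lem:pi}, the component $C$ of $c_0$ is isomorphic to
$\B(\la)$, and $\Bt$ is the disjoint union of the $\pm z^mC$. Define
\[
\GG(b)=G(c),\qquad\mbox{where $c\in C$ corresponds to $b\in\B(\la)$.}
\]
These vectors form an $A[z^{\pm1}]$-base of $N_A$. Another choice of $c_0$
multiplies all of them by the same $\pm z^m$.

Property (1) holds by construction. Property (4) follows from Lemma
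\ref{lem:tensor} and Proposition \ref{prop:V}~(3). The first formula in (2)
defines Laurent polynomials $C^E_{bb'}$. The isomorphisms of Proposition
\ref{prop:V}~(2) extend to $N$, preserve its global base, and take components to
components. This proves the first half of (3).

We now study the dependence on $z_1$. Write $c_0=c_1\ot c'$ according to
$N\subset N_1\ot\VV'$. Then $c_1$ is highest. By perfectness the components for
$N_1$ are the $\pm z_1^kC_1$, where $c_1\in C_1\simeq\B(\mu_1)$ for some
$\mu_1$. Let $Z=N_1^{\ge h(c_1)}$ be the span of the $G(c)$ with
$c\in z_1^kC_1$, $k\ge0$. It is a submodule by Proposition \ref{prop:filt}. We
claim that
\begin{equation}\label{eq:F}
N\cap(Z\ot\VV')=\bigoplus_{b}\ \bigoplus_{m_1\ge0}K\,z^m\GG(b).
\end{equation}
The residue of $z^m\GG(b)$ has its first factor in $\pm z_1^{m_1}C_1$. If
$m_1\ge0$, all terms of $z^m\GG(b)$ outside $Z\ot\VV'$ therefore have
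coefficients in $q\Z[q]$. By Lemma \ref{lem:lead} there are no such terms. On
the other hand, a nonzero combination of the $z^m\GG(b)$ with $m_1<0$ is not in
$Z\ot\VV'$, as its leading term shows. This proves (\ref{eq:F}).

The left hand side of (\ref{eq:F}) is a submodule, so $C^E_{bb'}$ contains no
negative power of $z_1$. By the invariance under permutations the same is true
of every $z_k$. Thus $C^E_{bb'}\in A[z_1,\ldots,z_L]$.

Next consider the homomorphism
\[
\pi_{c_1}\ot1:\ N\cap(Z\ot\VV')\longrightarrow V(\mu_1)\ot\VV'.
\]
It commutes with $z_2,\ldots,z_L$. By Proposition \ref{prop:filt} it kills the
multiples of $z_1$ and preserves $A$-forms and lattices. It also commutes with
the bar involutions. Indeed $\pi_{c_1}$ does so, it kills all weights of large
height, and $\gamma\equiv1$ modulo $z_1$. Hence it sends lifts to lifts. At
$q=0$ it maps $C$ isomorphically onto a component for $V(\mu_1)\ot\VV'$. So it
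sends the $\GG(b)$ to the corresponding vectors for the list $V_2,\ldots,V_L$.
This proves the second half of (3) for $k=1$, and hence for all $k$. Removing
all the factors in turn leaves $V(\la)$ with its global base, which gives the
second formula in (2).

\subsection{The converse}\label{subsec:converse}
It remains to prove (5). Work over $F=K(z_1,\ldots,z_L)$, and grade all modules
by classical weights. Put $T=V_{1,z_1}\ot\cd\ot V_{L,z_L}$. Since $D\ne0$, it is
spanned by $\VV$.

First, $T$ is a simple graded $U^+$-module (compare \cite{Bo}). Let $T'\ne0$ be
a graded submodule. For $m=-\langle\nu,h_i\rangle>0$, the map
$e_i^m:T'_\nu\to T'_{r_i\nu}$ is injective. Summing the weights of $T'$ as in
Lemma \ref{lem:simple}, we find that it is always bijective. So $T'$ is a sum of
full $i$-strings for each $i$, and is stable under $f_i$ and $\et{i}$. By (R) it
contains $v$, so $T'=T$. As $\xi$ has multiplicity one, it also follows that the
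$U^+$-endomorphisms of $T$ are scalars.

Let $X\subset V(\mu)\ot T$ be the $F$-span of the $\GG(b)$, $b\in\Sigma$. Let
$M$ be the largest subspace of $F\ot V(\mu)$ with $M\ot T\subset X$. It is
graded and $U^+$-stable. Put $H=(F\ot V(\mu))/M$, and filter it by $H_0=0$,
$H_k=\{y\mid e_iy\in H_{k-1}\mbox{ for all }i\}$.

Suppose that $X\ne M\ot T$. All composition factors of $X/(M\ot T)$ are shifts
of $T$. So there is a nonzero $U^+$-linear map $\theta:T\to H\ot T$ with image
in $X/(M\ot T)$. Regard it as an element of $H_k\ot{\rm End}\,T$ with $k$
minimal. Linearity says that
\[
(e_i\ot t_i^{-1})\theta+[1\ot e_i,\theta]=0 .
\]
Modulo $H_{k-1}$ this gives $\theta\equiv y\ot1$ with
$y\in H_k\setminus H_{k-1}$. If $k\ge2$, reduce the equation modulo $H_{k-2}$
and take the trace over $T$. Since ${\rm tr}\,t_i^{-1}\ne0$, we get
$e_iy\in H_{k-2}$ for all $i$, a contradiction. So $k=1$ and $\theta=y\ot1$,
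which contradicts the maximality of $M$.

Hence $X=M\ot T$. Reducing at $q=0$, we see that the span of $\Sigma$ is the
tensor product of a subspace with the span of $B_1\ot\cd\ot B_L$. This proves
(5) and completes the proof of Theorem \ref{th:general}.
\qed

\subsection{Description of Demazure modules}
In this subsection $\geh$ is classical. We use Theorem \ref{th:KR} below, whose
proof depends only on section 1. Together with Theorem \ref{th:general} it gives
Theorem \ref{th:main}.

\begin{corollary}\label{cor:lift}
Suppose that $\B_{w'}(\la)=\B_w(\mu)\ot B_1\ot\cd\ot B_L$. Then
\[
\DD=\bigoplus_{b\in\B_{w'}(\la)}A[z_1,\ldots,z_L]\,\GG(b)
\]
is a $U_A^+$-module. Its fibre at $z=0$ is $V_{w'}(\la)_A$ with its global base.
Over any field, its fibre at a point where $z_1\cd z_L\ne0$ and $D\ne0$ is
$V_w(\mu)\ot V_{1,z_1}\ot\cd\ot V_{L,z_L}$.
\end{corollary}

\Proof
By Lemma \ref{lem:tensor}, $\DD[z^{-1}]=V_w(\mu)_A\ot\VV_A$, which is
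$U_A^+$-stable. Now use Theorem \ref{th:main}~(2) and the definition of $D$.
\qed

The conditions of \cite[\S1.4]{KMOTU} which imply (\ref{eq:intro}) persist when
the first $j-1$ periods of the chain are deleted and $\la$ is replaced by
$\la_{j-1}$. So $u_{\la_j}\ot B^{(j)}_a$ is a Demazure crystal in
$\B(\la_{j-1})$, and Corollary \ref{cor:main} is the case $L=j-1$,
$\mu=\la_{j-1}$.

By \cite{FSS,ST}, the hypothesis of Corollary \ref{cor:lift} also holds for
$\mu=l\La_0$, $w=1$ and arbitrary perfect KR crystals of level $l$, the extremal
element of $\B_{w'}(\la)$ being $u_{l\La_0}\ot v$. For this $w'$ we obtain the
fusion product theorem of \cite{FL2} at every $q$, including roots of unity.

\begin{corollary}
Specialize $q,z_1,\ldots,z_L$ to nonzero elements of a field, in such a way that
$v$ generates $V_{1,z_1}\ot\cd\ot V_{L,z_L}$. Let $F_d$ be spanned by the $Ev$
with $E\in U_A^+$ of degree at most $d$ in $e_0$. Then
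$\bigoplus_dF_d/F_{d-1}$ is isomorphic, over $U_A^+$, to the specialization of
$V_{w'}(\la)_A$.
\end{corollary}

\Proof
Normalize the $\GG(b)$ so that one of them is $x=u_{l\La_0}\ot v$. Grade $\DD$
so that $x$ has degree zero and $e_0,z_k$ have degree one. The extremal vector
generates $V_{w'}(\la)_A$ over $U_A^+$ \cite{K2,K3}. So $\DD=U_A^+[z]\,x$ by the
graded Nakayama lemma. The fibre of $\DD$ is that of $\VV_A$. By hypothesis it
maps onto the tensor product, and by dimension it does so bijectively. Now $F_d$
is the image of the degree $d$ part of $\DD$, so the $\GG(b)$ of degree at most
$d$ form a base of it. Passing to the graded module replaces $C^E_{bb'}(z)$ by
$C^E_{bb'}(0)$.
\qed

\subsection{Mixed level case}
Put $c_r=\max(1,a_r/a_r^\vee)$, with the labels $a_r,a_r^\vee$ of \cite{Kac}.
The {\em level} of $W^{r,s}$ is $\lceil s/c_r\rceil$. In the classical types its
crystal is perfect exactly when $c_r$ divides $s$ \cite{FOS}. The decompositions
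found in \cite{N,LS} lift as follows.

\begin{theorem}
Let $\geh$ be classical, and let $V_1,\ldots,V_L$ be any KR modules of level at
most $l$. Then $u_{l\La_0}\ot\VV_A$ has a separated and exhaustive filtration by
$U_A^+$-submodules spanned by global base vectors. Each layer is a direct sum of
modules $V_w(\la)_A$ of level $l$, and the base it inherits is, up to signs, the
union of their global bases.
\end{theorem}

\Proof
By \cite[\S2.3 and Theorem 3.2]{LS}, $\B(l\La_0)\ot B_1\ot\cd\ot B_L$ is a union
of highest weight crystals, each of which meets
$u_{l\La_0}\ot B_1\ot\cd\ot B_L$ in a Demazure crystal. Apply Proposition
\ref{prop:filt} to $N=V(l\La_0)\ot\VV$, and intersect the $N^{\ge h}$ with
$u_{l\La_0}\ot\VV_A$.
\qed

\section{Classical case}

\begin{theorem}\label{th:KR}
If $\geh$ is classical, every KR module satisfies (S) and (G).
\end{theorem}

Let $V=W^{r,s}$ have level $l$, and put $u=u_{l\La_0}$. Condition (S) is known:
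the pseudobase is constructed in \cite{KMN2,OS}, and $B$ is simple by
\cite[Proposition 3.8]{LOS}. We shall deduce (G) from the following property of
the crystal.
\begin{description}
\item[(D)] There is an isomorphism $\B(l\La_0)\ot B\simeq\B(\la)$ which takes
$u\ot B$ to a Demazure crystal $\B_w(\la)$, and $u\ot v$ to $u_{w\la}$.
\end{description}
For $s=c_rl$ this is the theorem of \cite{FSS,ST}. Otherwise $c_r=2$ and $\geh$
is $B^{(1)}_n$ or $C^{(1)}_n$. Then, by \cite[Theorem 3.2]{LS}, each component
is a highest weight crystal and meets $u\ot B$ in a Demazure crystal whose
extremal element has the lowest classical weight. So the one containing $u\ot v$
has extremal weight $l\La_0+\xi$. At $q=1$ this Demazure module is the graded KR
module \cite[\S5]{CV}, whose dimension is $\dim V$ \cite{C,CM}. Hence there is
no other component, and (D) holds.

\subsection{Reduction to an integrality statement}
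Put
\[
N=V(l\La_0)\ot V[z^{\pm1}],\quad X=u\ot V[z^{\pm1}],\quad x=u\ot v,\quad
M=U^+[z]\,x ,
\]
and $X_A=u\ot V_A[z^{\pm1}]$. We need a homomorphism from $N$ to $V(\la)$ before
we know that $N$ is based. Such maps are components of the vertex operators of
\cite{DJO}. Here is a direct construction.

\begin{lemma}
For every highest element $c_0$ of $N$ there is a form $\phi$ as in Lemma
\ref{lem:pi}.
\end{lemma}

\Proof
Let $\la=\wt c_0$. For $J\subset I$ with $|J|\le2$, put
$\L_J=\L\cap\sum_{j\in J}f_jN_{\la+\alpha_j}$. Since $|I|\ge3$, the set $J$ is
of finite type. Split both tensor factors of $N$ according to the weight modulo
the $\alpha_j$, $j\in J$. This decomposes $N$ and its pseudobase into finite
dimensional modules for the subalgebra attached to $J$. Counting highest weight
vectors in each of them shows that $\L_J/q\L_J$ is spanned by the $c$ of weight
$\la$ with $\veps_j(c)>0$ for some $j\in J$. By Nakayama's lemma,
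$\L_J=\sum_{j\in J}\L_{\{j\}}$.

We construct forms $\phi_n:\L_\la\to A_0$ with
$\phi_n(\L_{\{i\}})\subset q^nA_0$ for all $i$. For $\phi_1$ take any form
reducing to the coefficient of $c_0$. Given $\phi_n$, the form $q^{-n}\phi_n$
induces a linear form $\rho_J$ on $\L_J/q\L_J$, and $\rho_{\{i,j\}}$ extends both
$\rho_{\{i\}}$ and $\rho_{\{j\}}$. So $\rho(c)=\rho_{\{i\}}(c)$ does not depend
on the choice of $i$ with $\veps_i(c)>0$. Put $\rho(c)=0$ for highest $c$.
Choose $\tilde\rho:\L_\la\to A_0$ reducing to $\rho$, and set
$\phi_{n+1}=\phi_n-q^n\tilde\rho$. The $q$-adic limit of the $\phi_n$ is the
required form.
\qed

Take $c_0$ in the component of the residue of $x$, and let $\pi$ be the
resulting homomorphism. By (D), after multiplying $\pi$ by a unit of $\Q[[q]]$
we have $\pi(x)=u_{w\la}$. For $k>0$ the weight of $z^kx$ does not occur in
$V(\la)$, so $\pi(z^kx)=0$. Thus $\pi$ maps $M/zM$ onto $V_w(\la)$.

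The $K[z]$-module $M$ lies in $u\ot V[z]$, and $M[z^{-1}]=X$ by Lemma
\ref{lem:simple}. So it is free of rank $\dim V$, which equals $\dim V_w(\la)$
by (D). Therefore
\begin{equation}\label{eq:MzM}
\pi:M/zM\longrightarrow V_w(\la)\quad\mbox{is bijective.}
\end{equation}
We claim that (G) follows from
\begin{equation}\label{eq:int}
\pi(M\cap X_A)\subset V(\la)_A .
\end{equation}
By Proposition \ref{prop:crit} we only need (U). Suppose that it fails for a
weight vector $y\ne0$ of $V_A[z^{\pm1}]$. Multiplying by a power of $z$, we may
assume that $u\ot y\in M\setminus zM$. Then $\pi(u\ot y)\ne0$ by (\ref{eq:MzM}).
This vector is bar invariant, because $\pi(Ez^kx)=\delta_{k0}Eu_{w\la}$ for
$E\in U^+$ and $k\ge0$. It lies in $V(\la)_A$ by (\ref{eq:int}), and in $q$
times the crystal lattice by Lemma \ref{lem:pi}. This contradicts (U) for
$V(\la)$.

\subsection{Level one case}\label{subsec:one}
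For $s=1$, (G) holds by \cite{K4}. The remaining case is $s=c_r>1$. Here $\geh$
is untwisted, $\alpha_r$ is short and $\xi=-c_r\varpi_r$. Write the translation
by $\xi$ as $t=w\tau$, with $w\in W$ and $\tau$ a diagram automorphism. We may
use this $w$ in (D). Then $\la\equiv\La_{\tau(0)}$ modulo $\delta$, and
\begin{equation}\label{eq:walpha}
w\alpha_{\tau(i)}=t\alpha_i=\alpha_i+\delta_{ir}\delta\qquad(i\in I_0).
\end{equation}

The weights $\xi+n\alpha_r$ of $V$ have multiplicity at most one. By (D) this
can be checked in $V_w(\la)$ at $q=1$. That module is spanned by ordered
monomials in the root vectors of the roots $\beta>0$ with $(w\la,\beta)<0$,
applied to $u_{w\la}$. These roots are the $\alpha+k\delta$ with $\alpha$ a
positive finite root and $k\ge0$ less than the coefficient of $\alpha_r$ in
$\alpha$. Only the monomial $e_r^n$ has classical weight $n\alpha_r$.

We use Lusztig's braid operators $T_i$ \cite{Lu}. They preserve all integrable
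$U_A$-modules. If $w'\alpha_j>0$, then $T_{w'}(e_j^{(n)})\in U_A^+$
\cite[40.1, 41.1]{Lu}. Put
\[
M'=U_A[z]\,x,\qquad Q=M'/zM',\qquad y=T_w^{-1}x\in Q .
\]
We show that $e_j^{(n)}y=0$ for all $j\in I$ and $n>0$.

(a) Let $j=\tau(i)$ with $i\ne0,r$. Then $T_w(e_j^{(n)})\in U^+$ has weight
$n\alpha_i$. It kills $x$, since $\xi+n\alpha_i$ is not a weight of $V$.

(b) Let $j=\tau(r)$. We have $j\ne0$, because $\alpha_j$ is short. Let
$w_1\in W_0$ be such that $ww_1^{-1}$ is a translation. Then
$w_1\alpha_j=\alpha_r$, so $T_{w_1}(e_j^{(n)})\in Ae_r^{(n)}$. The operator
$T'=T_wT_{w_1}^{-1}$ and its inverse preserve each weight space of $V_A$. On a
weight space of rank one they act by scalars which are integral over $A$, and so
lie in $A$. Hence in $V$ we have
\[
T_w(e_j^{(n)})v=T'\,T_{w_1}(e_j^{(n)})\,T'^{-1}v\in Ae_r^{(n)}v .
\]
By (\ref{eq:walpha}) this means that
$T_w(e_j^{(n)})x\in Az^ne_r^{(n)}x\subset zM'$.

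(c) Let $j=\tau(0)$ and $J=\tau(I_0)$. For $j'\in J$ we have
$\langle\la,h_{j'}\rangle=0$, so (a) and (b) give $T_{j'}y=y$. Choose $i\in I_0$
with $\alpha_i$ long, and $w_2\in W_0$ with $w_2\alpha_0=\delta-\alpha_i$. Put
$w'=\tau w_2\tau^{-1}$, an element of the parabolic subgroup for $J$. By
(\ref{eq:walpha}) the lengths of $w$ and $w'$ add, so $y=T_{ww'}^{-1}x$.
Moreover $ww'\alpha_j=t(\delta-\alpha_i)=\delta-\alpha_i$. So
$T_{ww'}(e_j^{(n)})$ lies in $U^+$ and kills $x$, since $\xi-n\alpha_i$ is not a
weight of $V$.

Thus $Q=U_A^-y$. Its set of weights is $W$-stable, so $f_i^{(n)}y=0$ for
$n>\langle\la,h_i\rangle$. These relations define $V(\la)_A$ as a $U_A^-$-module
\cite{K1}. So there is a surjection $V(\la)_A\to Q$ with $u_\la\mapsto y$. Its
composite with $\pi$ is multiplication by a unit of $A$. Hence $\pi$ maps $Q$
bijectively onto $V(\la)_A$.

Now let $g\in M\cap X_A$. By Lemma \ref{lem:simple}~(2), $z^kg\in M'$ for some
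$k\ge0$, and we take $k$ minimal. If $k>0$, then $\pi(z^kg)=0$, so $z^kg\in zM'$,
against minimality. So $g\in M'$, and (\ref{eq:int}) follows.

\subsection{Higher level case}\label{subsec:higher}
We embed $M$ in a product of level one modules, as is done at $q=1$ in
\cite{CM}. Write $s=s_1+\cd+s_l$ with all $s_k=c_r$, except that $s_1=1$ if $c_r$
does not divide $s$. The modules $V_k=W^{r,s_k}$ have level one, so they satisfy
(G) and (D). Let $X_k$, $x_k$, $\la^{(k)}$ be the data for $V_k$, and let
$\eta_k$ be the weight of $x_k$.

Consider the global base vectors in $X_k$ whose residues lie in the component of
$x_k$. They form an $A[z^{\pm1}]$-base of $X_{k,A}$. Let $M_k$ be their
$K[z]$-span. By Proposition \ref{prop:filt}, $M_k$ is $U^+$-stable, and
$M_k/zM_k$ embeds in $V(\la^{(k)})$. This embedding sends the base into the
global base, and $x_k$ to $u_{\eta_k}$.

Grouping the factors of (\ref{eq:fusion}) embeds $V$ in a product of the $V_k$,
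with powers of $q$ as spectral parameters. Define
\[
\iota(u\ot y_1\ot\cd\ot y_l)=(u_{\La_0}\ot y_1)\ot\cd\ot(u_{\La_0}\ot y_l).
\]
The inserted vectors only multiply the action of $e_0$ on each factor by a power
of $q$. So, after rescaling $z$ in each $X_k$ by a power of $q$, we get a
$U^+[z^{\pm1}]$-linear map from $X$ to the tensor product of the $X_k$ over
$K[z^{\pm1}]$. It respects the $A$-forms and sends $x$ to $x_1\ot\cd\ot x_l$.
Hence it sends $M$ into the product of the $M_k$. For $g\in M\cap X_A$, the
coordinates of $\iota(g)$ in the product base lie in
$K[z]\cap A[z^{\pm1}]=A[z]$. Setting $z=0$ gives a $U^+$-linear map
\[
\iota_0:M/zM\longrightarrow V(\la^{(1)})\ot\cd\ot V(\la^{(l)}),\qquad
x\mapsto u_{\eta_1}\ot\cd\ot u_{\eta_l},
\]
which takes the image of $M\cap X_A$ into the product of the $A$-forms.

The weights $\eta_k$ lie in one closed Weyl chamber. This is clear if they are
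equal. Otherwise they are $\La_0-\varpi_r$ and $\La_0-2\varpi_r$. Up to a common
positive factor, their products with a real root $\alpha+m\delta$ are $m-a/2$
and $m-a$, where $a\in\{0,\pm1,\pm2\}$ is the coefficient of $\alpha_r$ in
$\alpha$. These numbers never have strictly opposite signs.

It follows that $\la=\sum_k\la^{(k)}$, and that the canonical embedding $\chi$
of $V(\la)$ in $V(\la^{(1)})\ot\cd\ot V(\la^{(l)})$ sends $u_{w\la}$ to
$u_{\eta_1}\ot\cd\ot u_{\eta_l}$. So $\iota_0=\chi\circ\pi$. The target of
$\chi$ is based by Lemma \ref{lem:tensor}, and $\chi$ sends lifts to lifts.
Hence $\chi$ maps the global base into the global base, and the inverse image of
the $A$-form is $V(\la)_A$. This gives (\ref{eq:int}), and Theorem \ref{th:KR}
is proved.
\qed

\section{Discussion}

The degeneration in Corollary \ref{cor:lift} cannot be replaced by an
isomorphism of $U^+$-modules when $L\ge1$. On a Demazure module every long
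enough monomial in the $e_i$ vanishes. In the tensor product, by Lemma
\ref{lem:simple}, some nonempty monomial takes $u_\mu\ot v$ to a nonzero
multiple of itself.

Take all $V_k$ equal to $V$, and $E$ homogeneous. The polynomial $C^E_{bb'}$ is
then homogeneous, of a degree fixed by the weights. By Theorem
\ref{th:main}~(3), it defines a symmetric function in infinitely many variables
as $L\to\infty$. Its value on no variables is a structure constant of the global
base of $V(\la)$. Its value on $L$ variables is one for
$V(\la_L)\ot V_{z_1}\ot\cd\ot V_{z_L}$. We have no combinatorial formula for
these functions.

Corollary \ref{cor:lift} places no restriction on $\la$. It applies to the
factorizations with mixing index $\kappa=2$, proved in \cite{KMOU} for symmetric
tensors of type $A^{(1)}_n$ and arbitrary $\la$. It will apply in the same way
wherever the $\kappa=2$ conjecture of \cite{KMOTU} holds for a classical KR
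crystal. That conjecture concerns $q=0$ and is not treated here.

Two limitations remain. The global base of a KR module is obtained only up to
signs, like the pseudobase from which we start. This does not affect the
polynomials $C^E_{bb'}$. Also, the result for exceptional $\geh$ is conditional.
Theorem \ref{th:general} covers the fundamental modules with perfect crystals,
which satisfy (S) and (G) by \cite{K4}. For the other modules, sections
\ref{subsec:one} and \ref{subsec:higher} apply without change and show that
$W^{r,c_rl}$ satisfies (G) once it and $W^{r,c_r}$ satisfy (S) and (D). We do
not prove (S), (D) or perfectness in the exceptional types.

\end{document}
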